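\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\Cob}{\circledast}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A biconnected Polish space without a dispersion point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D05; 54E50; 54F15; 54G15; 54G20}
\keywords{Biconnected space, dispersion point, widely connected space, Polish space, cobweb}

\begin{document}

\begin{abstract}
A connected space is {\em biconnected} if it cannot be split into two non-degenerate connected subsets, and {\em widely connected} if all its non-degenerate connected subsets are dense. We construct a widely connected $G_\delta$-subset of $\IR^3$ in which any two non-degenerate connected subsets have infinite intersection. This Polish space is biconnected and has no dispersion point, which answers a question of Lipham. The construction rests on the cobweb of Banakh, Vovk and W\'ojcik. It needs neither transfinite induction nor additional set-theoretic hypotheses.
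\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question of D.~Lipham \cite[Question 1]{Lip}: {\em does every separable completely metrizable biconnected space have a dispersion point?} A set is {\em non-degenerate} if it has more than one point. A non-degenerate connected space $X$ is {\em biconnected} if it is not the union of two disjoint non-degenerate connected subsets, and {\em widely connected} if each of its non-degenerate connected subsets is dense. A point $p\in X$ is a {\em dispersion point} if $X\setminus\{p\}$ has no non-degenerate connected subsets. Separable completely metrizable spaces are called {\em Polish}.

A connected space with a dispersion point is biconnected, and this is how Knaster and Kuratowski \cite{KK} obtained a biconnected set in 1921. In 1937 E.W.~Miller \cite{Mil} used the Continuum Hypothesis to construct a biconnected plane set which is widely connected and hence has no dispersion point. Two further plane examples, also depending on extra axioms, are due to M.E.~Rudin \cite{Ru1}, \cite{Ru2}. Non-metrizable examples were given by Gruenhage \cite{Gru} and Tzannes \cite{Tz}. Solving a problem of Erd\H os and Cook, Lipham \cite{Lip} found a widely connected Polish space. He showed that it is not biconnected and that the sets of Miller and Rudin are not completely metrizable. The existence of a completely metrizable biconnected space without a dispersion point, separable or not, was left open in \cite{Lip}.

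Our main result answers Lipham's question in the negative. It follows from Theorem~\ref{main}, proved in Section~\ref{s:subsets}.

\begin{theorem}\label{intro}
There is a one-dimensional widely connected Polish space $X$ in which any two non-degenerate connected subsets have infinite intersection. In particular, $X$ is biconnected and has no dispersion point.
\end{theorem}

The space $X$ contains countably many infinite closed discrete sets, called {\em rows}, such that each non-degenerate connected subset of $X$
\begin{itemize}
\item[(a)] meets every row, and
\item[(b)] contains some row.
\end{itemize}
Any two sets with these properties intersect.

To derive (b) from (a) we use the key idea of Banakh, Vovk and W\'ojcik \cite{BVW}. Their cobweb $\Cob Y$ is a complete metric space that reproduces the convergent sequences of a premetric space $Y$, but has no points lying over the ``holes'' of $Y$. We apply it to a countable space $Y$ whose holes are the branches of a tree. Each hole survives as a countable separator of $\Cob Y$, and a set meeting all these separators contains a row (Section~\ref{s:cobweb}).

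To obtain (a) we multiply $\Cob Y$ by a zero-dimensional compactum and destroy all arcs of the product by a device of D\c ebski \cite{Deb} and Lipham \cite{Lip} (Section~\ref{s:debski}). Then we attach the points of the rows in such a way that the loss of one row breaks all the other attachments, one level after another. The combinatorics behind this is developed in Section~\ref{s:walks}. The space $X$ is assembled in Section~\ref{s:space} and is shown to be connected in Section~\ref{s:conn}.

\section{The cobweb over a tree of intervals}\label{s:cobweb}

Let $S=\IZ^{<\w}$ be the set of finite sequences of integers. We write $|s|$ for the length of $s\in S$ and $sn$ for the sequence $s$ followed by $n\in\IZ$. Define intervals $I_s=(\alpha_s,\beta_s)$, $s\in S$, starting from $I_\emptyset=(0,1)$. Given $I_s$, choose a strictly increasing sequence $(\alpha_{sn})_{n\in\IZ}$ with
$$\lim_{n\to-\infty}\alpha_{sn}=\alpha_s,\qquad \lim_{n\to+\infty}\alpha_{sn}=\beta_s,$$
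and put $\beta_{sn}=\alpha_{s(n+1)}$. Then $\bar I_{sn}\subset I_s$, and intervals whose indices have the same length are pairwise disjoint. Let
$$H=\{\alpha_s,\beta_s:s\in S\}\subset[0,1].$$
For each non-empty $t\in S$ take a new point $\delta_t$, called a {\em bridge}. The set $D$ of all bridges is partitioned into the {\em rows}
$$B_s=\{\delta_{sn}:n\in\IZ\},\quad s\in S.$$

A {\em premetric} is a non-negative function $d(x,y)$ vanishing on the diagonal. A set is open if with each of its points $x$ it contains some ball $\{y:d(x,y)<\varepsilon\}$. We endow the countable set $Y=H\cup D$ with the premetric which, for $x\ne y$, is given by
$$d(x,y)=\begin{cases}|x-y|&\mbox{if $x,y\in H$},\\
0&\mbox{if $x=\delta_t$ and $y\in\{\alpha_t,\beta_t\}$},\\
1&\mbox{otherwise}.\end{cases}$$
Thus $U\subset Y$ is open if and only if $U\cap H$ is open in the Euclidean topology of $H$ and $\alpha_t,\beta_t\in U$ whenever $\delta_t\in U$.

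The next lemma uses a familiar fact about trees: a set that meets all branches contains all immediate successors of some node.

\begin{lemma}\label{row}
If a connected set $A\subset Y$ meets every row, then $A$ contains a row.
\end{lemma}

\begin{proof}
If $A$ contains no row, we can choose $\emptyset=t_0\subset t_1\subset\cdots$ in $S$ with $|t_n|=n$ and $\delta_{t_n}\notin A$ for $n\ge1$. Take $\xi\in\bigcap_n I_{t_n}$. If $t$ is not one of the $t_n$, then $\xi\notin\bar I_t$. Hence $\xi\notin H$, and the disjoint open sets
$$\{x\in H:x<\xi\}\cup\{\delta_t:\beta_t<\xi\},\qquad \{x\in H:x>\xi\}\cup\{\delta_t:\alpha_t>\xi\}$$
cover $A$. If $t_1=(k)$, then the first set contains $B_{(k-1)}$ and the second contains $B_{(k+1)}$. So both meet $A$, contrary to connectedness.
\end{proof}

We now recall the cobweb from \cite[\S\S5--7]{BVW}. Join each ordered pair $(x,y)$ of distinct points of $Y$ by its own edge of length 1, and give the resulting graph the path metric. Let $\la x,y,\tau\ra$ be the point of this edge at distance $\tau$ from $x$. The {\em cobweb} over $Y$ is the subspace
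$$\Cob Y=\{\la x,y,\tau\ra:x\ne y,\ 0\le\tau\le1-d(y,x)\}.$$
The {\em compression map} $\pi:\Cob Y\to Y$ fixes the vertices and sends every other point $\la x,y,\tau\ra$ to $x$. By \cite[\S6 and Theorem 7.3]{BVW}, the metric space $\Cob Y$ is complete and $\pi$ is continuous.

The non-empty sets of the form
$$L_{x,y}=\{\la x,y,\tau\ra:0<\tau<1-d(y,x)\}$$
will be called {\em legs}. For $g=\la x,y,\tau\ra\in L_{x,y}$ we put $\tau(g)=\tau$. There are two kinds of legs: the {\em ordinary} legs $L_{x,y}$ with $x,y\in H$, and the two {\em ramps} $L_{\alpha_t,\delta_t}$, $L_{\beta_t,\delta_t}$ of each bridge $\delta_t$.

\begin{proposition}\label{cob}
\begin{enumerate}
\item $\Cob Y$ is a one-dimensional Polish space. The set $Y$ of vertices is closed and discrete in it, and the legs are open.
\item For each bridge $\delta$ we have $\pi^{-1}(\delta)=\{\delta\}$, and the open unit ball around $\delta$ consists of $\delta$ and its two ramps.
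\item Each non-degenerate connected set $A\subset\Cob Y\setminus D$ contains a non-degenerate subinterval of a leg.
\end{enumerate}
\end{proposition}

\begin{proof}
1, 2. The complete space $\Cob Y$ is a countable union of arcs, so it is separable and one-dimensional. The rest is clear from the list of legs.
\smallskip

3. The set $\pi(A)$ is a connected subset of the countable metric space $H$. So $A$ lies in a single fiber $\pi^{-1}(x)$, which is a hedgehog with center $x$. A connected subset of a hedgehog contains the arc between any two of its points.
\end{proof}

\section{The D\c ebski--Lipham set}\label{s:debski}

Throughout the paper $K$ is the Cantor set. The following lemma and its proof are taken, with small changes, from Lipham \cite[\S6]{Lip}, who builds on D\c ebski \cite{Deb}. We include the argument because we need it for arbitrary intervals.

\begin{lemma}\label{E}
There is a $G_\delta$-set $E\subset K\times\IR$ such that
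\begin{enumerate}
\item each section $E_c=\{\tau:(c,\tau)\in E\}$ is dense and has empty interior in $\IR$;
\item for every open interval $I$, each continuous map $\chi:E\cap(K\times I)\to\{0,1\}$ is constant on each of the sets $\{c\}\times(E_c\cap I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $K$ as the middle-thirds set. Choose a dense sequence $(z_n)$ of distinct points of $K$, each of which is a limit of points of $K$ from both sides. Put
$$\varphi^-(c)=\sum_{z_n<c}2^{-n},\qquad \varphi^+(c)=\sum_{z_n\le c}2^{-n}.$$
For $q\in\IQ$ the union $\Phi_q$ of the graphs of $\varphi^-+q$ and $\varphi^++q$ is closed. The $G_\delta$-set $E=(K\times\IR)\setminus\bigcup_{q\in\IQ}\Phi_q$ satisfies (1).

Given $\chi$ as in (2), let $F$ be the intersection of the closures of $\chi^{-1}(0)$ and $\chi^{-1}(1)$ in $K\times I$. Then $F\cap E=\emptyset$, and $\chi$ extends to a locally constant function on $(K\times I)\setminus F$, again denoted by $\chi$. It suffices to prove that $F=\emptyset$. If not, the Baire Theorem gives $q\in\IQ$, an open set $U\subset K$ and an open interval $J\subset I$ with $\emptyset\ne F\cap(U\times J)\subset\Phi_q$.

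Let $z_n\in U$ and $\tau^\pm=\varphi^\pm(z_n)+q$. For $c\in U$ with $c>z_n$ the function $\chi(c,\cdot)$ is defined, and hence constant, on all of $J\cap(-\infty,\tau^+)$. Letting $c\to z_n$, we see that $\chi(z_n,\cdot)$ takes at most one value on this interval. Approaching $z_n$ from the left gives the same for $J\cap(\tau^-,\infty)$. Since $\tau^-<\tau^+$, the function $\chi(z_n,\cdot)$ takes just one value on $J$. By the density of $(z_n)$, for every $c\in U$ the function $\chi(c,\cdot)$ takes just one value on $J$. This value is a locally constant function of $c$, so $F\cap(U\times J)=\emptyset$, a contradiction.
\end{proof}

\section{Guarded walks in a Cantor cube}\label{s:walks}

In this section we construct the compactum by which the cobweb will be multiplied. Identify $K$ with the compact group $\IZ_2^\w$ and fix a countable dense subgroup $K_0\subset K$. Let $R$ be the disjoint union of $S$ and $\IN$, and let
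$$\Omega=K^{R\times\w}.$$
For $v\in\Omega$ and $r\in R$ we call $v|r=(v(r,k))_{k\in\w}$ the {\em $r$-part} of $v$. Let $G\subset\Omega$ be the countable group of finitely supported $K_0$-valued functions, and let $G_{r,k}$ consist of the elements of $G$ that vanish off the coordinate $(r,k)$.

Fix a sequence $(\gamma_l)_{l\in\w}$ in $G$ in which each element of $G$ occurs infinitely often. Fix also a sequence $(U_m)_{m\in\IN}$ of clopen subsets of $\Omega$ in which each clopen set occurs infinitely often, and such that membership in $U_m$ does not depend on the $m$-part. This is possible because a clopen set depends on finitely many coordinates.

\begin{definition}\label{step}
Let $W\subset G$ and $s\in S$. Two distinct points of $W$ form an {\em $s$-step in $W$} if they can be named $a,b$ so that either
\begin{itemize}
\item $b-a\in G_{s,k}$ for some $k\in\w$, or
\item $b-a\in G_{r,k+1}$ and $a+G_{r,k}\subset W$ for some $r\in R\setminus\{s\}$ and $k\in\w$.
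\end{itemize}
In the second case the step is {\em guarded}, and $a$ is called its {\em guard}.
\end{definition}

So an $s$-step changes exactly one coordinate. It can change the $s$-part freely. It can change a coordinate of another part only at a point where the preceding coordinate of that part varies within $W$.

We define sets $\{0\}=V_0\subset V_1\subset\dots\subset G$ and points $p_l\in V_l$ by recursion. Given $V_l$, put $p_l=\gamma_l$ if $\gamma_l\in V_l$, and $p_l=0$ otherwise. Define sets $T_r^l\subset V_l$, $r\in R$, as follows:
\begin{itemize}
\item if $s\in S$ and $|s|\le l$, then $T_s^l$ consists of $p_{|s|}$ and all points joined to it by a finite chain of $s$-steps in $V_l$;
\item if $s\in S$ and $|s|>l$, then $T_s^l=\emptyset$;
\item if $m\in\IN$, then $T_m^l=V_l\cap U_m$.
\end{itemize}
Then let
$$V_{l+1}=V_l\cup\bigcup_{r\in R}\bigcup_{k\in\w}(T_r^l+G_{r,k}).$$
The sets $T_r^l$ increase with $l$, and $T_r^l+G_{r,k}\subset T_r^{l+1}$. Finally, put
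$$V=\bigcup_lV_l,\qquad T_r=\bigcup_lT_r^l,\qquad M=\{m\in\IN:V\cap U_m\ne\emptyset\},$$
and let $\bar V$ be the closure of $V$ in $\Omega$. Note that $T_r\neq\emptyset$ if and only if $r\in S\cup M$. Two points $a,b\in V$ are called {\em neighbors} if $a,b\in T_q$ and $b-a\in G_{q,j}$ for some $q\in R$ and $j\in\w$.

\begin{proposition}\label{V}
\begin{enumerate}
\item Each $a\in V$ equals $p_l$ for infinitely many $l$.
\item Any two points of $V$ are joined by a finite chain of neighbors.
\item For each $s\in S$ there is a surjection $w_s:\IZ\to T_s$ such that $w_s(n)$ and $w_s(n+1)$ always form an $s$-step in $V$, and the set $\{n:w_s(n)=p_{|s|}\}$ is unbounded from above and from below.
\item For each $r\in S\cup M$ the fibers of the map $v\mapsto v|r$ are nowhere dense in $\bar V$.
\end{enumerate}
\end{proposition}

\begin{proof}
1, 2. The first item follows from the choice of $(\gamma_l)$. The second holds because each point of $V_{l+1}\setminus V_l$ has a neighbor in $V_l$.
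\smallskip

3. The set $T_s$ is countably infinite, and each of its points is joined to $p_{|s|}$ by a chain of $s$-steps in $V$ that stays in $T_s$. For $n\ge0$ let $w_s(n)$ run through round trips from $p_{|s|}$ to all points of $T_s$, and put $w_s(-n)=w_s(n)$.
\smallskip

4. Call $a\in V$ {\em good} if there is $n$ such that $a+G_{r,k}\subset V_n$ for all $k\ge n$. A good point is a limit of points of $V$ with a different $r$-part, so it suffices to show that all points of $V$ are good. The points of the non-empty set $T_r$ are good. By (2), it remains to check that a neighbor $b$ of a good point $a$ is good.

Let $a,b\in T_q$ and $b-a\in G_{q,j}$. Take $n$ witnessing that $a$ is good. Increasing $n$, we may assume that $a\in T_q^n$ and, if $q\in\IN$, that $U_q$ does not depend on the coordinates $(r,k)$ with $k\ge n$. Let $k\ge n+1$ and $0\ne u\in G_{r,k}$. Then $a+u\in V_n$, and we claim that $a+u\in T_q^n$. For $q\in\IN$ this follows from the choice of $n$. For $q\in S$ it holds because $a$ and $a+u$ form a $q$-step in $V_n$: either $q=r$, or the step is guarded, since $a+G_{r,k-1}\subset V_n$. Therefore
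$$b+u\in T_q^n+G_{q,j}\subset V_{n+1},$$
and the same is true for $u=0$. So $n+1$ witnesses that $b$ is good.
\end{proof}

\section{The space $X$}\label{s:space}

The space $X$ will be a quotient of a $G_\delta$-subset of $\Cob Y\times\bar V\times K$.

First we lay the walk $w_s$ along the row $B_s$. For $t=sn$, give the ramp $L_{\alpha_t,\delta_t}$ the {\em label} $w_s(n)$ and the ramp $L_{\beta_t,\delta_t}$ the label $w_s(n+1)$. If the $s$-step formed by these labels is guarded, fix a guard and call the ramp labeled by it {\em guarded}.

For each ramp $L$, with label $a$, choose non-empty open sets $O_i(L)\subset\bar V$, $i\ge1$, such that
\begin{itemize}
\item[(O1)] each neighborhood of $a$ contains $O_i(L)$ for almost all $i$;
\item[(O2)] for each $r\in S\cup M$ and almost all $i$ we have $v|r\ne a|r$ for all $v\in O_i(L)$;
\item[(O3)] if $L$ is guarded and its step changes the coordinate $(r,k+1)$, then $v(r,k)\ne a(r,k)$ for all $i$ and all $v\in O_i(L)$.
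\end{itemize}
Here ``almost all'' means ``all but finitely many''. To find $O_i(L)$, start with the open $2^{-i}$-ball around $a$ in a fixed metric on $\bar V$. If $L$ is guarded, intersect it with $\{v:v(r,k)\ne a(r,k)\}$. The result is non-empty because $a+G_{r,k}\subset V$. Then remove the sets $\{v:v|q=a|q\}$ for the first $i$ elements $q$ in a fixed enumeration of $S\cup M$. These sets are closed and nowhere dense by Proposition~\ref{V}(4).

Let $N\subset\Cob Y\times\bar V$ be the union of the open sets
\begin{itemize}
\item $L\times\bar V$, where $L$ is an ordinary leg, and
\item $\{g\in L:\tau(g)<1-2^{-i}\}\times O_i(L)$, where $L$ is a ramp and $i\ge1$.
\end{itemize}
The following two properties are immediate.
\begin{itemize}
\item[(N1)] For a leg $L$ and $v\in\bar V$, the set $\{\tau(g):g\in L,\ (g,v)\in N\}$ is empty or is an interval $(0,\tau_0)$.
\item[(N2)] If $(g,v)\in N$ and $g$ lies on a ramp $L$ at distance $<2^{-n}$ from its bridge, then $v\in O_i(L)$ for some $i>n$.
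\end{itemize}
Using the set $E$ from Lemma~\ref{E}, put
$$Z=(Y\times\bar V\times K)\cup\{(g,v,c)\in N\times K:\tau(g)\in E_c\},$$
where $Y$ stands for the set of vertices of $\Cob Y$. Being the union of a closed set and a $G_\delta$-set in $\Cob Y\times\bar V\times K$, the space $Z$ is Polish.

Next we choose the places where this product will be folded. As in Knaster's bucket-handle continuum, the folds serve to make connected sets dense. Let $U$ be a non-empty clopen subset of $\bar V$. Consider the pairs $(J,C)$ in which $J$ is a non-empty open subinterval of a leg with rational end parameters, $J\times U\subset N$, and $C$ is a non-empty clopen subset of $K$. These pairs form a non-empty countable set. There are infinitely many $m\in M$ with $U_m\cap\bar V=U$, and we assign to them pairs $(J_m,C_m)$ from this set so that each pair is used. After doing this for all $U$, choose points $c_m\in C_m$ and pairwise distinct points $g_m\in J_m$ with $\tau(g_m)\in E_{c_m}$. The compact sets
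$$F_m=\{g_m\}\times(U_m\cap\bar V)\times C_m,\quad m\in M,$$
are pairwise disjoint subsets of $N\times K$, and
\begin{itemize}
\item[(F)] each non-empty open subset of $N\times K$ contains some $F_m$.
\end{itemize}

Define an equivalence relation $\sim$ on $\Cob Y\times\bar V\times K$ by declaring distinct points $(g,v,c)$ and $(g',v',c')$ equivalent if either
\begin{itemize}
\item $g=g'\in D$, or
\item both lie in the same set $F_m$, $c=c'$, and $v,v'$ differ only in their $m$-parts.
\end{itemize}
Let $\theta:\Cob Y\times\bar V\times K\to\tilde X$ be the quotient map, and let $\pr:\tilde X\to\Cob Y$ be the map induced by the first projection. Observe that $Z$ is a union of equivalence classes. We put
$$X=\theta(Z)\subset\tilde X.$$
A bridge $\delta$ will be identified with the only point of $\pr^{-1}(\delta)$. In this way $D$ becomes a closed discrete subset of $X$.

\begin{proposition}\label{polish}
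\begin{enumerate}
\item The map $\theta$ is perfect.
\item The fibers of $\pr$ are zero-dimensional.
\item $X$ is a Polish space and $\dim X\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The relation $\sim$ is closed on the closed set $D\times\bar V\times K$ and on each $F_m$. The classes contained in $F_m$ have diameters tending uniformly to zero as $m\to\infty$, because only the $m$-part varies in them. Hence $\sim$ is a closed relation, and its classes are compact. Suppose that $z_n\to z$ and $z_n\sim z_n'$, where the points $z_n'$ lie in a closed set $F$. Equivalent points have the same first coordinate and $\bar V\times K$ is compact, so a subsequence of $(z_n')$ converges to some $z'\in F$. Then $z\sim z'$. Thus the saturation of $F$ is closed, and $\theta$ is a closed map.
\smallskip

2. Over a bridge the fiber is a singleton. Over $g_m$ it is the topological sum of a clopen subset of $\bar V\times K$ and the image of $(U_m\cap\bar V)\times C_m$ under the projection that forgets the $m$-part. All other fibers are copies of $\bar V\times K$.
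\smallskip

3. Perfect images of Polish spaces are Polish \cite[3.9.10, 4.3.26, 4.4.15]{En}. This applies to $\tilde X$ and, since $Z=\theta^{-1}(X)$, to $X$. The map $\pr$ is closed by the compactness of $\bar V\times K$. A closed map of separable metrizable spaces with zero-dimensional fibers cannot lower dimension \cite[1.12.4]{EnD}, so $\dim X\le\dim\tilde X\le\dim\Cob Y=1$.
\end{proof}

\section{The connectedness of $X$}\label{s:conn}

\begin{proposition}\label{conn}
The space $X$ is connected.
\end{proposition}

\begin{proof}
Let $\chi:Z\to\{0,1\}$ be continuous and constant on equivalence classes. We show that $\chi$ is constant. Its value on $\{\delta\}\times\bar V\times K$, for $\delta\in D$, is denoted by $\chi(\delta)$.
\smallskip

1. {\em If $(g,v,c)\in Z$ and $g\in L_{x,y}$, then $\chi(g,v,c)=\chi(x,v,c)$.}

Keep $v$ fixed and apply Lemma~\ref{E}(2) to the interval $(0,\tau_0)$ from (N1). It shows that $\chi(\la x,y,\tau\ra,v,c)$ is the same for all $\tau\in E_c\cap(0,\tau_0)$. Now let $\tau\to0$.
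\smallskip

2. {\em For fixed $v,c$ the function $x\mapsto\chi(x,v,c)$ is continuous in the Euclidean topology of $H$.}

Given $y\in H$, take $\varepsilon\in(0,1)$ such that $\chi(g,v,c)=\chi(y,v,c)$ whenever $(g,v,c)\in Z$ and $g$ is at distance $<\varepsilon$ from $y$ in $\Cob Y$. If $x\in H$ and $0<|x-y|<\varepsilon$, then the leg $L_{x,y}$ ends at distance $|x-y|$ from $y$. Since $E_c$ is dense, this leg contains such a point $g$. By step 1, $\chi(x,v,c)=\chi(y,v,c)$.
\smallskip

3. {\em If a ramp $L=L_{x,\delta}$ has label $a$, then $\chi(x,a,c)=\chi(\delta)$ for all $c\in K$.}

Choose $v_i\in O_i(L)$ and $\tau_i\in E_c\cap(0,1-2^{-i})$ with $\tau_i\to1$. By (O1), $v_i\to a$. By step 1, $\chi(x,v_i,c)=\chi(\la x,\delta,\tau_i\ra,v_i,c)$, and it remains to pass to the limit.
\smallskip

4. {\em For $a\in V$, the value $\chi(x,a,c)$ does not depend on $x\in H$ and $c\in K$.}

For $s\in S$ and $n\in\IZ$, the two ramps starting at $\alpha_{sn}=\beta_{s(n-1)}$ both have the label $w_s(n)$. By step 3,
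$$\chi(\delta_{s(n-1)})=\chi(\alpha_{sn},w_s(n),c)=\chi(\delta_{sn}).$$
So there is $\chi_s\in\{0,1\}$ such that
\begin{equation}\label{walk}
\chi(\alpha_{sn},w_s(n),c)=\chi_s\quad\mbox{for all $n\in\IZ$ and $c\in K$.}
\end{equation}
If $p_{|s|}=a$, let $n\to\pm\infty$ along the numbers with $w_s(n)=a$. Step 2 gives
\begin{equation}\label{ends}
\chi(\alpha_s,a,c)=\chi_s=\chi(\beta_s,a,c).
\end{equation}
Fix $c$ and call $s\in S$ {\em balanced} if $\chi(\alpha_s,a,c)=\chi(\beta_s,a,c)$. If all the sequences $sn$, $n\in\IZ$, are balanced, then $\chi(\alpha_{sn},a,c)$ does not depend on $n$. By step 2 it equals both $\chi(\alpha_s,a,c)$ and $\chi(\beta_s,a,c)$, so $s$ is balanced.

By (\ref{ends}) and Proposition~\ref{V}(1), there are arbitrarily large $l$ such that all sequences of length $l$ are balanced. Hence all $s\in S$ are balanced. Induction on $|s|$ now gives $\chi(\alpha_s,a,c)=\chi(\beta_s,a,c)=\chi(0,a,c)$ for every $s$. By (\ref{ends}), this value is independent of $c$. We denote it by $\psi(a)$.
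\smallskip

5. {\em The function $\psi:V\to\{0,1\}$ is constant.}

By Proposition~\ref{V}(2) it suffices to compare two neighbors $a,b\in T_q$ with $b-a\in G_{q,j}$. If $q\in S$, then $\psi(a)=\chi_q=\psi(b)$ by (\ref{walk}). If $q\in M$, then $(g_q,a,c_q)$ and $(g_q,b,c_q)$ are equivalent points of $Z$, and $\psi(a)=\psi(b)$ by step 1.
\smallskip

Since $V$ is dense in $\bar V$, the function $\chi$ is constant on $H\times\bar V\times K$. By steps 1 and 3 it is constant on $Z$.
\end{proof}

\section{Connected subsets of $X$}\label{s:subsets}

In addition to the rows $B_s\subset X$, $s\in S$, consider the closed sets
$$B_m=\theta(F_m\cap Z)\subset X,\quad m\in M.$$
By Proposition~\ref{polish}(1), $\theta$ is a quotient map over every subspace of $X$. Consequently, for $r\in S\cup M$ and $k\in\w$ the formula $\theta(g,v,c)\mapsto v(r,k)$ defines a continuous function
$$f_{r,k}:X\setminus(D\cup B_r)\to K.$$
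Likewise, $\theta(g,v,c)\mapsto c$ is a continuous function on $X\setminus D$.

\begin{lemma}\label{meets}
Each non-degenerate connected set $A\subset X$ meets $B_r$ for every $r\in S\cup M$.
\end{lemma}

\begin{proof}
Suppose that $A\cap B_r=\emptyset$. Let $W$ be the projection of $\theta^{-1}(A\setminus D)$ to $\bar V$. Call a ramp $L$ {\em idle} if $W$ meets $O_i(L)$ for only finitely many $i$. By (N2), the set $\pr(A)$ contains no points of an idle ramp that are sufficiently close to its bridge. We shall use the following consequence of (O1):
\begin{itemize}
\item[$(*)$] Let $L$ be a ramp with label $a$, and let $f$ be a continuous map from $\bar V$ to a metric space. If $f$ is constant on $W$ and $f(a)\notin f(O_i(L))$ for almost all $i$, then $L$ is idle.
\end{itemize}
Indeed, if $W$ met infinitely many sets $O_i(L)$, then the constant value would be $f(a)$, and it would be attained on each of these sets.

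We prove by induction on $k$ that $f_{r,k}$ is constant on $A\setminus D$, that is, $v(r,k)$ is constant on $W$. Since $A$ is connected and $K$ is zero-dimensional, it is enough to extend $f_{r,k}$ continuously from $A\setminus D$ to $A$. As $D$ is closed and discrete, each bridge $\delta\in A$ can be treated separately. Let $\delta\in B_s$, and note that $s\ne r$. Let $L,L'$ be the ramps of $\delta$ and $a,a'$ their labels. By Proposition~\ref{cob}(2), (N2) and (O1), a point $\theta(g,v,c)\ne\delta$ of $X$ close to $\delta$ has either $g\in L$ and $v$ close to $a$, or $g\in L'$ and $v$ close to $a'$.

If $a(r,k)=a'(r,k)$, then this common value gives a continuous extension at $\delta$. Otherwise the $s$-step formed by $a,a'$ changes the coordinate $(r,k)$. Since $s\ne r$, the step is guarded; in particular, $k\ge1$. Let $L$ be the guarded ramp. By the inductive hypothesis, $v(r,k-1)$ is constant on $W$, so $L$ is idle by (O3) and $(*)$. Thus all points of $A\setminus\{\delta\}$ close to $\delta$ lie over $L'$, and the value $a'(r,k)$ gives a continuous extension at $\delta$. This completes the induction.

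We have shown that $v|r$ is constant on $W$. By (O2) and $(*)$, all ramps are idle. So each bridge belonging to $A$ is isolated in $A$, which forces $A\cap D=\emptyset$. Now the last coordinate is a continuous function on $A$ and hence has a constant value $c$. Since $E_c$ has empty interior, the connected set $\pr(A)\subset\Cob Y\setminus D$ contains no non-degenerate subinterval of a leg. By Proposition~\ref{cob}(3), it is a singleton. So $A$ lies in a fiber of $\pr$, which contradicts Proposition~\ref{polish}(2).
\end{proof}

We can now collect the properties of our space.

\begin{theorem}\label{main}
The space $X$ has the following properties:
\begin{enumerate}
\item $X$ is a one-dimensional connected Polish space, homeomorphic to a $G_\delta$-subset of $\IR^3$;
\item $X$ is widely connected;
\item each non-degenerate connected subset of $X$ meets every row and contains some row;
\item each non-degenerate connected subset of $X$ stays connected after the removal of finitely many points;
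\item any two non-degenerate connected subsets of $X$ have infinite intersection;
\item $X$ and all its non-degenerate connected subspaces are biconnected and have no dispersion points.
\end{enumerate}
\end{theorem}

\begin{proof}
1. By Propositions~\ref{polish} and \ref{conn}, $X$ is a connected Polish space with $\dim X\le 1$. It contains $D$, so it is non-degenerate and $\dim X=1$. By the Menger--N\"obeling Theorem \cite[1.11.4]{EnD} it embeds in $\IR^3$, and a completely metrizable subspace of $\IR^3$ is a $G_\delta$-set.
\smallskip

2. Each point of $H\times\bar V\times K$ is a limit of points of $Z$ lying over an ordinary leg. Each bridge is a limit of points of $X$ lying over its ramps. Hence $\theta(Z\cap(N\times K))$ is dense in $X$. By (F), every non-empty open subset of $X$ contains some $B_m$, $m\in M$. By Lemma~\ref{meets}, it meets each non-degenerate connected set.
\smallskip

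3. A non-degenerate connected set $A\subset X$ meets every row by Lemma~\ref{meets}. By Lemma~\ref{row}, the connected set $\pi(\pr(A))\subset Y$ contains a row. Each bridge is its own only preimage under $\pi\circ\pr$, so this row lies in $A$.
\smallskip

4. Let $A$ be connected and $p\in A$. If $A\setminus\{p\}$ is the union of two non-empty separated sets $A_0,A_1$, then $A_0\cup\{p\}$ is a non-degenerate connected set whose closure misses $A_1$. This contradicts (2). Since non-degenerate connected metric spaces are infinite, the general case follows by induction.
\smallskip

5. Let $A,A'$ be non-degenerate connected sets and let $F$ be finite. By (3), $A'$ contains a row. By (4) and (3), $A\setminus F$ meets this row. So $A\cap A'\not\subset F$.
\smallskip

6. This follows from (5) and (4).
\end{proof}

\section{Some Open Problems}

The sets of Miller and Rudin, as well as Lipham's widely connected Polish space, lie in the plane. Our construction provides only an embedding in $\IR^3$.

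\begin{problem}
Does every biconnected $G_\delta$-subset of the plane have a dispersion point?
\end{problem}

In Rudin's example \cite{Ru1} all non-degenerate connected subsets have countable complements, so any finitely many of them intersect. Theorem~\ref{main}(3) gives this only for two sets.

\begin{problem}
Is there a non-degenerate connected Polish space without a dispersion point in which any finitely many non-degenerate connected subsets have a common point?
\end{problem}

\end{document}
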